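\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HA}{\mathrm{HA}^\omega}
\newcommand{\PA}{\mathrm{PA}^\omega}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\CONT}{\mathrm{CONT}}
\newcommand{\SPEC}{\mathrm{SPEC}}
\newcommand{\UNIQ}{\mathrm{UNIQ}}
\newcommand{\EX}{(\exists^2)}
\newcommand{\eps}{\mathsf{eps}}
\newcommand{\epq}{\mathsf{epq}}
\newcommand{\EPS}{\mathsf{EPS}}
\newcommand{\EPQ}{\mathsf{EPQ}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\SBR}{\mathsf{SBR}}
\newcommand{\ips}{\mathsf{ips}}
\newcommand{\IPS}{\mathsf{IPS}}
\newcommand{\mbr}{\mathsf{mbr}}
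\newcommand{\MBR}{\mathsf{MBR}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\play}{\mathsf{play}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\cT}{\mathsf{tt}}
\newcommand{\cF}{\mathsf{ff}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\nil}{\langle\,\rangle}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\maj}{\trianglerighteq}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OD}{\mathrm{OD}}

\begin{document}

\title[Bar recursion without bar induction or continuity]{Bar Recursion and Products of Selection Functions without Bar Induction or Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Escard\'o and Oliva showed that, assuming bar induction and continuity, eleven forms of bar recursion and of iterated products fall into two classes under definability in system $T$. They asked whether four of their reductions hold over $\HA$ alone. We answer all four questions and determine the whole definability order. If the implicitly controlled schemata may have any discrete result type, the two-class theorem holds with no additional axiom. If their result type is $\NN$, there are exactly four classes over $\HA$. Bar induction arranges these in a chain, and the non-existence of Kleene's quantifier $\exists^2$ collapses them to two. The main tool is that Spector's bar recursion proves the uniqueness of its own solutions.
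\end{abstract}

\maketitle

\section{Introduction}

Spector \cite{Spector} extended G\"odel's dialectica interpretation \cite{Goedel} from arithmetic to classical analysis by adding \emph{bar recursion} to system $T$. A realizability interpretation of analysis was found by Berardi, Bezem and Coquand \cite{BBC}, and led Berger and Oliva \cite{BO05,BO06} to \emph{modified bar recursion}. They showed that it defines Spector's recursion, and that the converse fails in the continuous functionals.

Escard\'o and Oliva \cite{EO15} related both recursions to iterated products of selection functions \cite{EO10}. Using also a theorem of Oliva and Powell \cite{OP12}, they proved that over $\HA+\BI+\CONT$ there are two classes under $T$-definability:
\[
\{\BR,\SBR,\EPQ,\EPS,\epq,\eps\}\;<_T\;\{\MBR',\MBR,\mbr,\IPS,\ips\}.
\]
Here $\BI$ is bar induction, $\CONT$ is the axiom of continuity, and $\MBR'$ is the original recursor of Berger and Oliva. In \cite[Section 6]{EO15} they ask whether the extra assumptions can be removed or weakened in the following four reductions:
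\[
\begin{array}{ll}
\epq\geq_T\eps\quad(\text{using }\BI), & \BR\geq_T\EPQ\quad(\text{using }\BI),\\[1mm]
\IPS\geq_T\EPQ\quad(\text{using Spector's condition}), & \MBR\geq_T\IPS\quad(\text{using }\BI+\CONT).
\end{array}
\]
Later work has added further recursors to the two classes \cite{Powell,OP17}. As far as we know, these four questions have remained open.

The common difficulty is that a recursion equation need not determine its solution. Two computations may reach the same subproblem along different histories, and one must show that they return the same value. If two solutions differ at a node, then by extensionality they cannot agree at all its children. Without choice, however, this does not produce an infinite path. Howard's interpretation of bar induction \cite{Howard68} and Bezem's equivalence proofs \cite{Bezem88} take place in quantifier-free calculi, and do not address this problem of the fully extensional theory. We overcome it with a form of Yablo's paradox \cite{Yablo}.

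Taking the result type of the five implicit schemata to be $\NN$, as Berger and Oliva do, we show that:
\begin{itemize}
\item $\HA+\BR$ proves that bar recursive equations have unique solutions. The six explicit schemata are $T$-equivalent over $\HA$.
\item $\ips$, $\IPS$ and $\mbr$ are $T$-equivalent over $\HA$, and define the explicit schemata over $\HA$. So the first three reductions above need no extra axiom.
\item The fourth reduction fails, even over classical arithmetic with dependent choice. It holds over a theory $\cS$ exactly when $\cS+\MBR$ refutes the existence of Kleene's quantifier $\exists^2$.
\item Over classical arithmetic with dependent choice, $\MBR'$ does not define $\MBR$. Over classical arithmetic alone, $\MBR$ does not define $\BR$.
\end{itemize}
If instead all the discrete types of \cite{EO15} are allowed as result types, the fourth reduction also holds over $\HA$, and so does the whole two-class theorem. The complete classification is Theorem~\ref{main}.

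\section{Preliminaries}

\subsection{Heyting arithmetic and system $T$}

As in \cite{EO15}, $\HA$ is fully extensional Heyting arithmetic over the types built from $\BB$ and $\NN$ by $X\times Y$, $X\to Y$ and $X^*$. Its terms are those of system $T$, and $\PA$ is its classical version. Equality is decidable at $\BB$ and $\NN$, and is componentwise or pointwise at other types. All entries of a sequence have the same type, and $X^\NN$ means $\NN\to X$.

Each type has a default element $\zero$, with $\zero^\BB=\cF$, defined componentwise at pairs and pointwise at functions. We write $*$ for concatenation, $|s|$ for length, $[\alpha](n)$ for the first $n$ entries of $\alpha$, and $\hat s$ for $s*\zero$. The sequence $s\,@\,\alpha$ is $\alpha$ with its first $|s|$ entries replaced by $s$. For a function $q$ on finite or infinite sequences, $q_s=\lambda\alpha.q(s*\alpha)$. A sequence $u$ of pairs has projections $u^0$ and $u^1$. The truth value of a decidable formula $A$ is $[A]$.

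\begin{lemma}[$\HA$]\label{retract}
Every type $R$ is a $T$-definable retract of a type $Y\to\NN$.
\end{lemma}
\begin{proof}
This is clear for $\BB$ and $\NN$. If $R_i$ is a retract of $Y_i\to\NN$, then $R_1\times R_2$ is a retract of $\BB\times Y_1\times Y_2\to\NN$, and $Z\to R_1$ is a retract of $Z\times Y_1\to\NN$. Finally $s\mapsto\pair{|s|,\hat s}$ makes $R_1^*$ a retract of $\NN\times(\NN\to R_1)$.
\end{proof}

\begin{definition}
For a schema $F$, the theory $\cS+F$ adds to $\cS$ a constant for each instance of $F$, with its defining equation. We write $F\geq_T G$ \emph{over $\cS$} if the defining equation of each instance of $G$ is satisfied, provably in $\cS+F$, by a term of $T$ applied to instances of $F$.
\end{definition}

The theory over which a result is proved is shown after its number. We refer to the following principles:
\[
\begin{array}{ll}
\SPEC: & \forall\omega^{X^\NN\to\NN}\,\forall\alpha\,\exists n\,\big(\omega([\alpha](n)*\zero)<n\big),\\[1mm]
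\CONT: & \forall q^{X^\NN\to\NN}\,\forall\alpha\,\exists n\,\forall\beta\,\big([\alpha](n)=[\beta](n)\to q\alpha=q\beta\big),\\[1mm]
\EX: & \exists E^{\BB^\NN\to\BB}\,\forall f\,\big(Ef=\cF\leftrightarrow\forall n\,(fn=\cF)\big).
\end{array}
\]
Note that $\CONT$ implies $\neg\EX$. We write $\DC$ for dependent choice at all types. The relativised bar induction $\BI$ of \cite{EO15} is provable in $\PA+\DC$, and we use only its special case
\[
\forall\alpha\exists n\,P([\alpha](n))\;\wedge\;\forall s\,(\forall x\,P(s*x)\to P(s))\;\to\;P(\nil).
\]

\subsection{Products and bar recursors}

Let $q\colon X^\NN\to R$, $l\colon R\to\NN$ and $\omega\colon X^\NN\to\NN$. Given selection functions $\varepsilon_n\colon(X\to R)\to X$ and quantifiers $\phi_n\colon(X\to R)\to R$, the explicitly controlled products satisfy
\begin{align*}
\eps^l_n(\varepsilon)(q)&=\begin{cases}\zero&\text{if }l(q(\zero))<n\\ c*\eps^l_{n+1}(\varepsilon)(q_c)&\text{otherwise,}\end{cases}\\
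\epq^l_n(\phi)(q)&=\begin{cases}q(\zero)&\text{if }l(q(\zero))<n\\ \phi_n(\lambda x.\epq^l_{n+1}(\phi)(q_x))&\text{otherwise,}\end{cases}
\end{align*}
where $c=\varepsilon_n(\lambda x.q_x(\eps^l_{n+1}(\varepsilon)(q_x)))$. Their dependent versions $\EPS$ and $\EPQ$ are indexed by $s\colon X^*$ in place of $n$. The test is then $l(q(\zero))<|s|$, and the recursive call on $q_x$ has index $s*x$. Spector's general and restricted recursors satisfy
\begin{align*}
\BR^\omega_s(\phi)(q)&=\begin{cases}q(\hat s)&\text{if }\omega(\hat s)<|s|\\ \phi_s(\lambda x.\BR^\omega_{s*x}(\phi)(q))&\text{otherwise,}\end{cases}\\
\SBR^\omega_s(\varepsilon)&=s\,@\begin{cases}\zero&\text{if }\omega(\hat s)<|s|\\ \SBR^\omega_{s*c}(\varepsilon)&\text{otherwise,}\end{cases}
\end{align*}
where $c=\varepsilon_s(\lambda x.\SBR^\omega_{s*x}(\varepsilon))$. These are the six \emph{explicit} schemata. In them $X$ and $R$ are arbitrary.

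The implicitly controlled product satisfies
\[
\ips_n(\varepsilon)(q)=c*\ips_{n+1}(\varepsilon)(q_c),\qquad c=\varepsilon_n(\lambda x.q_x(\ips_{n+1}(\varepsilon)(q_x))),
\]
and $\IPS$ is its dependent version. For skewed selection functions, of type $(X\to R)\to X^\NN$, we have
\begin{align*}
\mbr_n(\varepsilon)(q)&=\varepsilon_n(\lambda x.q_x(\mbr_{n+1}(\varepsilon)(q_x))),\\
\MBR_s(\varepsilon)(q)&=\varepsilon_s(\lambda x.q_x(\MBR_{s*x}(\varepsilon)(q_x))),\\
\MBR'_s(\varepsilon)(q)&=s*\varepsilon_s(\lambda x.q(\MBR'_{s*x}(\varepsilon)(q))).
\end{align*}
These are the five \emph{implicit} schemata. In them $X$ is arbitrary, but consistency requires a restriction on the \emph{result type} $R$. Unless otherwise stated $R=\NN$, which covers $R=\BB$ by retraction. A subscript $d$, as in $\MBR'_d$, means that $R$ ranges over all the discrete types of \cite[Definition 2.2]{EO15}. We only need to know that these include $\NN$ and $\BB^\NN\to\BB$.

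We use two known results. The numbering of \cite{EO15} is that of its arXiv version.

\begin{proposition}[$\HA$; {\cite[Theorems 3.13, 3.18, 4.5, 4.9, 4.10, 5.1]{EO15}}]\label{known}
We have $\eps\geq_T\EPS\geq_T\SBR$. Moreover $\ips\geq_T\IPS$ and $\ips\geq_T\mbr\geq_T\MBR\geq_T\MBR'$, for any fixed result type.
\end{proposition}

The last reduction is $\MBR'_s(\varepsilon)(q)=s*\MBR_s(\varepsilon)(q_s)$, the half of their Theorem~4.10 that uses no extra axiom. We do not assume that a dependent product defines the corresponding simple one. Over $\HA$ this needs proof, and for $\MBR$ it is false.

\begin{proposition}[\cite{BO06}]\label{BO}
The total continuous functionals $\cC$ are a model of $\PA+\DC+\CONT+\BR+\MBR'$. In $\cC$, the functional $\BR$ is S1--S9 computable and $\MBR'$ is not. Hence $\BR\not\geq_T\MBR'$ over $\PA+\DC+\CONT$.
\end{proposition}

\section{Explicitly Controlled Products}

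\subsection{Uniqueness of bar recursive definitions}

It is convenient to absorb the stopping case of $\BR$ into the step functional.

\begin{definition}
A \emph{solution} of a family $\phi\colon X^*\to(X\to R)\to R$ is a function $V\colon X^*\to R$ such that $V(s)=\phi_s(\lambda x.V(s*x))$ for all $s$. Given $\omega$, call $s$ \emph{terminal} if $\omega(\hat s)<|s|$. We say that $\omega$ \emph{controls} $\phi$ if $\phi_s$ is constant for every terminal $s$. A \emph{solver} is a functional that maps $(\omega,\phi)$ to a solution of $\phi$ whenever $\omega$ controls $\phi$. The schema $\UNIQ_R$ says that, for every $X$, any two solutions of a controlled family with result type $R$ are equal.
\end{definition}

Given $\omega$ and $\phi$, put
\[
\val(s,r)=\begin{cases}\phi_s(\zero)&\text{if $s$ is terminal}\\ r&\text{otherwise,}\end{cases}
\qquad
\phi'_s(p)=\phi_s(\lambda x.\val(s*x,p(x))).
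\]

\begin{lemma}[$\HA$]\label{solver}
Suppose that $\omega$ controls $\phi$ and that
\begin{equation}\label{nonterminal}
U(s)=\phi'_s(\lambda x.U(s*x))\quad\text{for all non-terminal }s.
\end{equation}
Then $\lambda s.\val(s,U(s))$ solves $\phi$. Solvers and $\BR$ define each other at the same types.
\end{lemma}
\begin{proof}
The solution equation holds at terminal $s$ because $\phi_s$ is constant, and elsewhere by \eqref{nonterminal}. Taking $U(s)=\BR^\omega_s(\phi')(\zero)$ gives a solver. Conversely, the equation for $\BR^\omega(\phi)(q)$ says that it solves the controlled family which is constantly $q(\hat s)$ at terminal $s$ and is $\phi_s$ elsewhere.
\end{proof}

The next lemma lowers the result type by storing arguments in the sequence, a device taken from \cite{BO06}.

\begin{lemma}[$\HA+\UNIQ_\NN$]\label{lower}
$\UNIQ_R$ holds for every $R$. Solvers of all result types are $T$-definable from solvers of result type $\NN$.
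\end{lemma}
\begin{proof}
Let $\rho\circ\iota$ be the identity on $R$, and consider the family $\lambda s,p.\,\iota(\phi_s(\rho\circ p))$, which is controlled if $\phi$ is. Composition with $\iota$ maps solutions of $\phi$ injectively to solutions of this family, and composition with $\rho$ maps solutions back. So by Lemma~\ref{retract} we may assume $R=Y\to\NN$.

Let $\omega$ control $\phi$. For $s\colon X^*$ and $y\colon Y$ define a family over $X\times Y$, with result type $\NN$, by
\[
\phi^{s,y}_u(p)=\phi_{s*u^0}(\lambda x\lambda z.p\pair{x,z})(y_u),
\]
where $y_u$ is the last entry of $y*u^1$. It is controlled by $\lambda\gamma.\omega(s*\gamma^0)$. If $V$ solves $\phi$, then $\lambda u.V(s*u^0)(y_u)$ solves $\phi^{s,y}$. Its value at $\nil$ is $V(s)(y)$, so $\UNIQ_R$ follows.

Now let $V^{s,y}$ be the solution of $\phi^{s,y}$ given by a solver. Since $\phi^{s,y}_{\pair{x,z}*u}=\phi^{s*x,z}_u$, the function $\lambda u.V^{s,y}(\pair{x,z}*u)$ solves $\phi^{s*x,z}$, and so equals $V^{s*x,z}$. Hence
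\[
V^{s,y}(\nil)=\phi_s(\lambda x\lambda z.V^{s*x,z}(\nil))(y),
\]
which says that $\lambda s\lambda y.V^{s,y}(\nil)$ solves $\phi$.
\end{proof}

We can now prove the main theorem of this section. From two different solutions we obtain a substitute for existential quantification over the nodes where they differ. We then use it to label those nodes with Yablo's sentences, each saying that no later one is true.

\begin{theorem}[$\HA+\BR$]\label{uniq}
$\UNIQ_R$ holds for every $R$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lower} we may take $R=\NN$. Let $V$ and $W$ solve a family $\phi$ controlled by $\omega$. For $C\colon X\to\BB$ define the booleans
\begin{align*}
A(s)&=[V(s)\neq W(s)],\\
D_s(C)&=\big[\phi_s\big(\lambda x.\,\text{if }C(x)\text{ then }V(s*x)\text{ else }W(s*x)\big)\neq W(s)\big].
\end{align*}
They have the following properties.
\begin{itemize}
\item[$(i)$] $A(s)=\cF$ for terminal $s$.
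\item[$(ii)$] $D_s(\lambda x.\cF)=\cF$.
\item[$(iii)$] If $A(s)$ holds, and $C(x)$ holds whenever $A(s*x)$ does, then $D_s(C)$ holds.
\end{itemize}
For $(iii)$, note that the argument of $\phi_s$ is then equal to $\lambda x.V(s*x)$.

Write $\emptyset$ for $\zero\colon X^*\to\BB$. By Lemma~\ref{solver} there are $K_s\colon(X^*\to\BB)\to\BB$, and then $H_s\colon X^*\to\BB$, such that for all $s$
\begin{align*}
K_s(B)&=A(s)\wedge\Big(B(\nil)\vee D_s\big(\lambda x.\,K_{s*x}(B_x)\wedge\neg K_{s*x}(\emptyset)\big)\Big),\\
H_s(\nil)&=A(s)\wedge\neg D_s\big(\lambda x.K_{s*x}(H_{s*x})\big),\\
H_s(x*t)&=A(s)\wedge H_{s*x}(t).
\end{align*}
Indeed, $(i)$ shows that $\omega$ controls both recursions.

Put $B=\emptyset$ in the first equation. As $\emptyset_x=\emptyset$, the argument of $D_s$ is $\lambda x.\cF$. So by $(ii)$
\begin{itemize}
\item[$(iv)$] $K_s(\emptyset)=\cF$ for all $s$.
\end{itemize}
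Suppose that $A(s)$ holds, and let $b=D_s(\lambda x.K_{s*x}(H_{s*x}))$. Then $(H_s)_x=H_{s*x}$ and $H_s(\nil)=\neg b$. Using $(iv)$ we get $K_s(H_s)=\neg b\vee b$. Thus
\begin{itemize}
\item[$(v)$] $A(s)$ implies $K_s(H_s)=\cT$, for all $s$.
\end{itemize}
By $(v)$ and $(iii)$, $A(s)$ implies $D_s(\lambda x.K_{s*x}(H_{s*x}))$. Hence $H_s(\nil)=\cF$ for all $s$. Induction on $|t|$ gives $H_s(t)=\cF$ for all $s$ and $t$, so $H_s=\emptyset$. By extensionality and $(iv)$, $K_s(H_s)=\cF$. Now $(v)$ gives $A(s)=\cF$, that is, $V(s)=W(s)$.
\end{proof}

\subsection{Relation to Spector's bar recursion}

\begin{theorem}[$\HA$]\label{BR-EPQ}
$\BR\geq_T\EPQ$ and $\BR\geq_T\epq$.
\end{theorem}
\begin{proof}
For $\EPQ$, let $i$ range over $X^*$ and put $i\cdot s=i*s$. For $\epq$, let $i$ range over $\NN$ and put $i\cdot s=i+|s|$ and $|i|=i$. The family
\[
\psi^{i,q}_s(p)=\begin{cases}q(\hat s)&\text{if }l(q(\hat s))<|i\cdot s|\\ \phi_{i\cdot s}(p)&\text{otherwise}\end{cases}
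\]
is controlled by $l\circ q$. Let $V^{i,q}$ be the solution given by a solver. Since $\psi^{i,q}_{x*s}=\psi^{i\cdot x,\,q_x}_s$, Theorem~\ref{uniq} gives $V^{i,q}(\pair x)=V^{i\cdot x,\,q_x}(\nil)$. So $V^{i,q}(\nil)$, as a function of $i$ and $q$, satisfies the required equation.
\end{proof}

\begin{theorem}[$\HA$]\label{epq-eps}
$\epq\geq_T\eps$.
\end{theorem}
\begin{proof}
We use $\epq$ with result type $X^*\times R$ and length function $l\circ\pi_1$. Put $q'(\alpha)=\pair{\nil,q(\alpha)}$, so that $(q')_x=(q_x)'$, and
\[
\phi_n(p)=\pair{c*\pi_0(p(c)),\,\pi_1(p(c))},\qquad c=\varepsilon_n(\pi_1\circ p).
\]
Write $\epq^{l\circ\pi_1}_n(\phi)(q')=\pair{t_n(q),r_n(q)}$. If $l(q(\zero))<n$, then $t_n(q)=\nil$ and $r_n(q)=q(\zero)$. Otherwise
\[
t_n(q)=c*t_{n+1}(q_c),\qquad r_n(q)=r_{n+1}(q_c),\qquad c=\varepsilon_n(\lambda x.r_{n+1}(q_x)).
\]
Induction on the length of $t_n(q)$, for all $n$ and $q$ at once, shows that $r_n(q)=q(t_n(q)*\zero)$. Therefore $t_n(q)*\zero$ satisfies the equation for $\eps^l_n(\varepsilon)(q)$.
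\end{proof}

That Spector's restricted recursor defines the general one is due to Oliva and Powell \cite{OP12}. We include a proof to show that no extra axiom is involved.

\begin{lemma}[$\HA$]\label{back}
$\SBR\geq_T\BR$ and $\EPQ\geq_T\BR$.
\end{lemma}
\begin{proof}
Let $\omega$ control $\phi$. By Lemma~\ref{solver} it is enough to define $U$ satisfying \eqref{nonterminal}.

We use $\SBR$ over $X\times R$. Write $\tilde x=\pair{x,\zero}$, and let $\tilde s$ be its entrywise extension. Put $\omega'(\gamma)=\omega(\gamma^0)$ and
\[
\varepsilon_u(p)=\big\langle\zero,\ \phi'_{u^0}\big(\lambda x.\,p(\tilde x)^1(|u|+1)\big)\big\rangle,
\qquad U(s)=\big(\SBR^{\omega'}_{\tilde s}(\varepsilon)\big)^1(|s|).
\]
For non-terminal $s$, entry $|s|$ of $\SBR^{\omega'}_{\tilde s}(\varepsilon)$ is the element chosen by $\varepsilon_{\tilde s}$. This is $\pair{\zero,\phi'_s(\lambda x.U(s*x))}$, as required.

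For $\EPQ$ we use result type $R\times\NN$. Put $q(\alpha)=\pair{\zero,\omega(\alpha)}$ and $\psi_s(p)=\pair{\phi'_s(\pi_0\circ p),0}$. Then $U(s)=\pi_0(\EPQ^{\pi_1}_s(\psi)(q_s))$ satisfies \eqref{nonterminal}.
\end{proof}

\begin{corollary}[$\HA$]\label{explicit}
The six explicit schemata are $T$-equivalent.
\end{corollary}
\begin{proof}
By Proposition~\ref{known} and the last three results, $\BR\geq_T\epq\geq_T\eps\geq_T\EPS\geq_T\SBR\geq_T\BR$ and $\BR\geq_T\EPQ\geq_T\BR$.
\end{proof}

\section{Implicitly Controlled Products}

\subsection{Relation to modified bar recursion}

Having $\MBR'$ is the same as having, uniformly in $\varepsilon$ and $q$, a function $V\colon X^*\to R$ with
\begin{equation}\label{value}
V(s)=q\big(s*\varepsilon_s(\lambda x.V(s*x))\big).
\end{equation}
One passes between the two by $V(s)=q(\MBR'_s(\varepsilon)(q))$ and $\MBR'_s(\varepsilon)(q)=s*\varepsilon_s(\lambda x.V(s*x))$.

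\begin{lemma}[$\HA$]\label{IPS-MBR}
$\IPS\geq_T\MBR'$, for any fixed result type.
\end{lemma}
\begin{proof}
We use $\IPS$ over $\BB\times X^\NN$, with flags as in \cite[Theorem 5.1]{EO15}. Write $\tilde x=\pair{\cF,\lambda i.x}$, extended entrywise to $\tilde s$. For a finite or infinite sequence $\gamma$ over this type put $\check\gamma(j)=\gamma^1(k)(j-k)$. Here $k$ is the least $k\leq j$ with $\gamma^0(k)=\cT$, and $k=j$ if there is none. Then $\check\gamma=s$ if $\gamma=\tilde s$, and $\check\gamma=s*\beta$ if $\gamma$ begins with $\tilde s*\pair{\cT,\beta}$. Define
\[
Q(\gamma)=q(\check\gamma),\qquad
\delta_u(p)=\pair{\cT,\varepsilon_{\check u}(\lambda x.p(\tilde x))},\qquad
V(s)=Q_{\tilde s}\big(\IPS_{\tilde s}(\delta)(Q_{\tilde s})\big).
\]
The first entry of $\IPS_{\tilde s}(\delta)(Q_{\tilde s})$ is $\pair{\cT,\varepsilon_s(\lambda x.V(s*x))}$, which gives \eqref{value}.
\end{proof}

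\subsection{The products refute $\EX$}

Let $E$ be as in $\EX$. Observe that $E(\cF*f)=E(f)$, and that $E(f)=\cT$ if some $f(k)$ is $\cT$. Define $\Psi\colon\BB^\NN\to\BB^\NN$ by
\[
\Psi(f)=(\neg E(f))*f.
\]
The following lemma is Yablo's paradox in its original, linear form.

\begin{lemma}[$\HA$]\label{yablo}
There is no sequence $v_n\colon\BB^\NN$ such that, for all $n$, we have $v_n(0)=\neg E(v_{n+1})$, and $v_n=\cF*v_{n+1}$ if $v_n(0)=\cF$. In particular there is none with $v_n=\Psi(v_{n+1})$ for all $n$.
\end{lemma}
\begin{proof}
If $v_n(0)=\cT$, then $E(v_n)=\cT$. If $v_n(0)=\cF$, then $E(v_n)=E(v_{n+1})=\cT$. So $E(v_n)=\cT$ for all $n$. It follows that $v_n(0)=\cF$ and $v_n=\cF*v_{n+1}$ for all $n$. By induction on $k$, every $v_n(k)$ is $\cF$. Then $E(v_0)=\cF$, a contradiction.
\end{proof}

\begin{theorem}[$\HA$]\label{refute}
Each of $\IPS$, $\mbr$ and $\MBR'_d$ implies $\neg\EX$.
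\end{theorem}
\begin{proof}
Given $E$, we produce in each case a sequence forbidden by Lemma~\ref{yablo}.

For $\IPS$, take $X=R=\BB$ and $\varepsilon_s(p)=\neg p(\cF)$. Put $v_n=\IPS_{[\zero](n)}(\varepsilon)(E)$. Since $E_{\cF}=E$, the first entry of $v_n$ is $\neg E(v_{n+1})$. If this entry is $\cF$, the rest of $v_n$ is $v_{n+1}$.

For $\mbr$, take $X=\NN\times\BB^\NN$ and $R=\BB$. Write $\tilde k=\pair{k,\zero}$ and define
\[
Q(\gamma)=E\big(\lambda m.\,\gamma^1(m+1)(\gamma^0(m))\big),\qquad
\varepsilon_n(p)=\pair{0,\Psi(\lambda k.p(\tilde k))}*\zero.
\]
Then $(Q_{\tilde\jmath})_{\tilde k}=Q_{\tilde k}$ and $Q_{\tilde\jmath}(\pair{0,f}*\zero)=f(j)$. Put $v_n(k)=Q_{\tilde k}(\mbr_n(\varepsilon)(Q_{\tilde k}))$. The first identity gives $\mbr_n(\varepsilon)(Q_{\tilde\jmath})=\pair{0,\Psi(v_{n+1})}*\zero$. The second then gives $v_n=\Psi(v_{n+1})$.

For $\MBR'_d$, take $X=\BB^\NN$ and $R=\BB^\NN\to\BB$. The maps
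\[
\iota(f)(g)=E(\lambda k.\,f(k)\wedge g(k)),\qquad\rho(r)(k)=r(\lambda m.[m=k])
\]
satisfy $\rho(\iota(f))=f$. Let $V$ satisfy \eqref{value} for
\[
q(\alpha)=\iota\big(\lambda k.E(\lambda m.\alpha(m)(k))\big),\qquad\varepsilon_s(p)=\Psi(\rho(p(\zero)))*\zero,
\]
and put $v_n=\rho(V([\zero](n)))$. Since $q([\zero](n)*f*\zero)=\iota(f)$, we get $v_n=\Psi(v_{n+1})$.
\end{proof}

\subsection{$\MBR'\geq\ips$ in the absence of $\exists^2$}

We next show that $\neg\EX$ can take over the role of $\BI+\CONT$. The argument is a form of Grilliot's trick \cite{Grilliot,Kohlenbach}: a functional that chooses between two solutions has to be discontinuous.

\begin{lemma}[$\HA+\neg\EX$]\label{grilliot}
Let $\Gamma\colon X^*\to Z\to R$. Suppose that a functional $S$ maps every $\theta\colon X^*\to(X\to R)\to Z$ to a solution of the family $\lambda s,p.\,\Gamma_s(\theta_s(p))$. Then each of these families has only one solution.
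\end{lemma}
\begin{proof}
Let $V$ and $W$ be solutions for $\theta$. For $U\in\{V,W\}$ and $f\colon\BB^\NN$ put
\[
\theta^{U,f}_s(p)=\begin{cases}\theta_s(\lambda x.U(s*x))&\text{if }f(k)=\cT\text{ for some }k\leq|s|\\ \theta_s(p)&\text{otherwise.}\end{cases}
\]
If $f(k)=\cT$, then $S(\theta^{U,f})(s)=U(s)$ whenever $|s|\geq k$. By downward induction on $|s|$, the same holds for all $s$. If $f=\zero$, then $\theta^{V,f}=\theta^{W,f}$, so $S$ has the same value on both.

Let $\iota\colon R\to(Y\to\NN)$ be the embedding of Lemma~\ref{retract}. If $\iota(V(s))(y)\neq\iota(W(s))(y)$ for some $s$ and $y$, then
\[
E(f)=\big[\iota(S(\theta^{V,f})(s))(y)\neq\iota(S(\theta^{W,f})(s))(y)\big]
\]
witnesses $\EX$. Since equality on $\NN$ is decidable, we conclude that $V=W$.
\end{proof}

Taking $\Gamma_s(\beta)=q(s*\beta)$, we see that $\MBR'$ and $\neg\EX$ imply that \eqref{value} has only one solution. We combine this with the idea, from \cite[Theorem 5.6]{EO15}, of treating a block of moves as a single move.

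\begin{theorem}[$\HA+\neg\EX$]\label{MBR-ips}
$\MBR'\geq_T\ips$, for any fixed result type.
\end{theorem}
\begin{proof}
Let $X^+=X\times X^*$ be the type of non-empty lists. Let $\cat$ concatenate a finite or infinite sequence of such lists. Given selection functions $\varepsilon_n$ and $P\colon X^+\to R$, define $\play_m(P)\colon X^\NN$ by course-of-values recursion:
\[
\play_m(P)(i)=\varepsilon_{m+i}\big(\lambda x.P([\play_m(P)](i)*x)\big).
\]
Course-of-values induction shows that
\begin{equation}\label{play}
\play_m(P)=c*\play_{m+1}(\lambda t.P(c*t)),\qquad c=\varepsilon_m(\lambda x.P(\pair x)).
\end{equation}
Apply $\MBR'$ over $X^+$ to the outcome function $q\circ\cat$ and the skewed selection functions $\delta_u(P)=\lambda i.\pair{\play_{n+|\cat(u)|}(P)(i)}$. This gives $V^{n,q}$ with
\[
V^{n,q}(u)=q\Big(\cat(u)*\play_{n+|\cat(u)|}\big(\lambda t.V^{n,q}(u*\pair t)\big)\Big).
\]
For $t\colon X^+$, the function $\lambda u.V^{n,q}(\pair t*u)$ satisfies the equation for $V^{n+|t|,q_t}$. By Lemma~\ref{grilliot} the two are equal. So, writing $w(n,q)=V^{n,q}(\nil)$ and defining
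\[
\ips_n(\varepsilon)(q)=\play_n\big(\lambda t.w(n+|t|,q_t)\big),
\]
we have $w(n,q)=q(\ips_n(\varepsilon)(q))$. By \eqref{play}, $\ips_n(\varepsilon)(q)=c*\ips_{n+1}(\varepsilon)(q_c)$, where
\[
c=\varepsilon_n(\lambda x.w(n+1,q_x))=\varepsilon_n\big(\lambda x.q_x(\ips_{n+1}(\varepsilon)(q_x))\big).\qedhere
\]
\end{proof}

\begin{corollary}\label{implicit}
\leavevmode
\begin{itemize}
\item[$(i)$] $\ips$, $\IPS$ and $\mbr$ are $T$-equivalent over $\HA$.
\item[$(ii)$] Let $\cS\supseteq\HA$, and let $F$ be $\MBR$ or $\MBR'$. Then $F\geq_T\IPS$ over $\cS$ if and only if $\cS+F\vdash\neg\EX$.
\item[$(iii)$] $\ips_d$, $\IPS_d$, $\mbr_d$, $\MBR_d$ and $\MBR'_d$ are $T$-equivalent over $\HA$.
\end{itemize}
\end{corollary}
\begin{proof}
By Proposition~\ref{known} and Lemma~\ref{IPS-MBR}, every implicit schema lies between $\MBR'$ and $\ips$ over $\HA$, with the same result type. By Theorem~\ref{MBR-ips} it is equivalent to $\ips$ as soon as it proves $\neg\EX$. Theorem~\ref{refute} now gives all three claims.
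\end{proof}

\section{Further Inter-definability Results}

We now define the explicit schemata from the implicit ones. Earlier constructions \cite{BO06,EO15} search for the first terminal point of a sequence, which is where $\SPEC$ enters. The search can be avoided: at a non-terminal $s$, the number $\omega(\hat s)$ already bounds the position where a value has been stored.

\begin{lemma}[$\HA$]\label{typezero}
$\MBR'$ defines solvers of result type $\NN$, and it implies $\SPEC$.
\end{lemma}
\begin{proof}
Let $\omega$ control $\phi$, with $R=\NN$. We use $\MBR'$ over $X\times\NN$, and write $\tilde x=\pair{x,0}$. Let $V$ satisfy \eqref{value} for
\[
q(\gamma)=\sum_{i\leq\omega(\gamma^0)}\gamma^1(i),\qquad
\varepsilon_u(p)=\big\langle\zero,\phi'_{u^0}(\lambda x.p(\tilde x))\big\rangle*\zero,
\]
and put $U(s)=V(\tilde s)$. Then $U(s)=q(\gamma)$, where $\gamma=\tilde s*\pair{\zero,r}*\zero$ and $r=\phi'_s(\lambda x.U(s*x))$. Note that $\gamma^0=\hat s$. If $s$ is not terminal, then $\omega(\gamma^0)\geq|s|$, so $q(\gamma)=r$. Thus \eqref{nonterminal} holds, and Lemma~\ref{solver} gives a solver.

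$\SPEC$ follows by the argument of Howard and Kreisel \cite[Lemma 3C]{Howard68}. Given $\omega$ and $\alpha$, let $W$ solve the family which is $0$ at terminal $s$ and $\lambda p.\,1+p(\alpha(|s|))$ elsewhere. The numbers $W([\alpha](n))$ decrease strictly until $[\alpha](n)$ is terminal, so this happens for some $n\leq W(\nil)$.
\end{proof}

\begin{theorem}\label{MBR-BR}
$\MBR'\geq_T\BR$ over $\HA+\BI$, and also over $\HA+\neg\EX$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{solver}, \ref{lower} and \ref{typezero} it is enough to prove $\UNIQ_\NN$. Let $V$ and $W$ solve a family $\phi$ controlled by $\omega$.

Assume $\BI$. Fix $s$, and let $P(t)$ be $V(s*t)=W(s*t)$. By $\SPEC$ for $\omega_s$, every $\alpha$ has an initial segment $t$ with $s*t$ terminal, and then $P(t)$ holds. The induction step holds by extensionality. Hence $V(s)=W(s)$.

Assume $\neg\EX$, and put $\Gamma_s(r)=\val(s,r)$. For every $\theta$ the family $\lambda s,p.\,\Gamma_s(\theta_s(p))$ is controlled by $\omega$, so the solver provides the functional $S$ of Lemma~\ref{grilliot}. For $\theta=\phi$ this family is $\phi$ itself. Hence $V=W$.
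\end{proof}

\begin{corollary}[$\HA$]\label{IPS-EPQ}
$\IPS\geq_T\EPQ$.
\end{corollary}
\begin{proof}
$\IPS$ defines $\MBR'$ and proves $\neg\EX$. Apply Theorems~\ref{MBR-BR} and \ref{BR-EPQ}.
\end{proof}

This answers the question in \cite[Remark 5.9]{EO15}. It uses $\IPS$ only with result type $\NN$, whatever the result type of $\EPQ$.

\section{Separation Results}

We show that the remaining reductions fail. The metatheory is ZFC.

\subsection{Models of $\MBR$ containing $\exists^2$}

Berger and Oliva \cite{BO06} showed that $\MBR'$ exists in Bezem's strongly majorizable functionals \cite{Bezem85}. We need three refinements of this: the stronger schema $\MBR$, a definable choice of $\MBR'$, and freedom in the choice of majorants.

Let $\cN$ be an $\omega$-model of $\PA+\MBR'$. Define types $X^\sharp$ by $\BB^\sharp=\NN^\sharp=\NN$ and $(X^*)^\sharp=\NN\times X^\sharp$, with $\sharp$ commuting with $\times$ and $\to$. Each $X^\sharp$ has a $T$-definable pointwise maximum $\sqcup$. Following Howard \cite{Howard73}, we define sets $\cM_X$ and a relation $a\maj x$ between $a\in\cN_{X^\sharp}$ and $x\in\cM_X$.
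\begin{itemize}
\item $\cM_\BB=\BB$, and $a\maj x$ always. $\cM_\NN=\NN$, and $a\maj n$ means $a\geq n$.
\item Products are treated componentwise.
\item $\cM_{X^*}$ consists of the finite lists over $\cM_X$, and $\pair{k,a}\maj s$ means that $k\geq|s|$ and $a\maj s_i$ for all $i<|s|$.
\item For $f\colon\cM_X\to\cM_Y$, the relation $a\maj f$ means that $b\maj x$ implies $a(b)\maj f(x)$. The set $\cM_{X\to Y}$ consists of all $f$ that have such a \emph{majorant} $a$.
\end{itemize}
By induction on types, every element has a majorant, and $a\maj x$ implies $a\sqcup b\maj x$. Consequently, if $\beta\in\cN$ and $\beta(n)\maj\alpha(n)$ for all $n$, then $\beta^\uparrow\maj\alpha$, where $\beta^\uparrow(n)=\bigsqcup_{i\leq n}\beta(i)$.

The constants of $T$ have majorants as in \cite{Howard73}, using $\sqcup$ for case distinctions and running maxima for recursors. So $\cM=\cM(\cN)$ is an $\omega$-model of $\PA$. It contains every function from any $\cM_X$ into $\BB$, into $\BB^\NN$, or into a finite subset of $\NN$. In particular it satisfies $\EX$. Since $\cC$ contains all sequences of its elements of any one type, so does $\cM(\cC)$. Hence $\cM(\cC)$ satisfies $\DC$.

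Fix $X$. In the next lemma $\varepsilon$, $s$ and $q$ range over the elements of $\cM$ of the types required by $\MBR$.

\begin{lemma}\label{bound}
There is a numerical functional $h(\varepsilon,s,q)$ in $\cM$, definable from $\cN$, with the following property. If $p\colon\cM_X\to\NN$ satisfies $p(x)\leq h(\varepsilon,s*x,q_x)$ for all $x$, then $p\in\cM$ and $q(\varepsilon_s(p))\leq h(\varepsilon,s,q)$.
\end{lemma}
\begin{proof}
Let $e,d\in\cN$ have the types of majorants of $\varepsilon,q$. By $\MBR'$ in $\cN$ we obtain, uniformly in $e$ and $d$, a function $b=b^{e,d}\colon(X^\sharp)^*\to\NN$ with
\[
b(a)=d\Big(\big(a*e\pair{|a|,\textstyle\bigsqcup_i a_i}(\lambda c.b(a*c))\big)^\uparrow\Big).
\]
Let $h(\varepsilon,s,q)$ be the least value of $b^{e,d}(a)$ subject to these conditions: $e\maj\varepsilon$; $|a|=|s|$ and $a_i\maj s_i$ for all $i$; and $d\maj Q$ for some $Q\in\cM$ with $Q_s=q$.

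Suppose that $e\maj\varepsilon$, $\pair{k,c}\maj s$ and $d\maj q$. Put $d_j=\lambda\beta.d(\lambda n.\beta(n+j))$. Then $d_{|s|}$ majorizes $Q=\lambda\alpha.q(\lambda n.\alpha(n+|s|))$, and $Q_s=q$. So $h$ is well defined, and
\[
h(\varepsilon,s,q)\leq\max_{j\leq k}\,b^{e,d_j}([\lambda n.c](j)).
\]
The right-hand side is a functional of $e,\pair{k,c},d$ in $\cN$. Thus $h\in\cM$.

Now let $p$ be as in the statement, and let $e,a,d,Q$ attain the minimum $h(\varepsilon,s,q)$. If $c\maj x$, then $p(x)\leq h(\varepsilon,s*x,q_x)\leq b(a*c)$, because $Q_{s*x}=q_x$. So $\lambda c.b(a*c)\maj p$, and $p\in\cM$. It follows that the argument of $d$ in the equation for $b(a)$ majorizes $s*\varepsilon_s(p)$. Hence $q(\varepsilon_s(p))=Q(s*\varepsilon_s(p))\leq b(a)$.
\end{proof}

Once the values are bounded, a recursion on a tree can be solved without any well-foundedness.

\begin{lemma}\label{tree}
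Let $Z$ be a set. For each $s\in Z^*$, let $A_s\subseteq\NN$ be finite and non-empty, and let $\Lambda_s\colon\prod_{z\in Z}A_{s*z}\to A_s$. Then there is $V$ with $V(s)\in A_s$ and $V(s)=\Lambda_s(\lambda z.V(s*z))$ for all $s$. Moreover $V$ can be given as a definable function of $\Delta=(Z,A,\Lambda)$.
\end{lemma}
\begin{proof}
Let $\OD_s$ be the class of sets definable from ordinals, $\Delta$ and $s$. This class, and a well-ordering of it, are definable uniformly from $\Delta$ and $s$ (see \cite[Chapter 13]{Jech}). Put $A^0_s=A_s$ and
\[
A^{\xi+1}_s=\Big\{\Lambda_s(p):p\in\OD_s\cap\prod_zA^\xi_{s*z}\Big\},
\]
taking intersections at limit ordinals. These sets decrease with $\xi$. They stay non-empty at successors because $\lambda z.\min A^\xi_{s*z}$ lies in $\OD_s$, and at limits because they are finite. So they stabilise at non-empty sets $A^\infty_s$.

Put $V(\nil)=\min A^\infty_{\nil}$. Given $V(s)\in A^\infty_s$, take the least $p\in\OD_s\cap\prod_zA^\infty_{s*z}$ with $\Lambda_s(p)=V(s)$, and put $V(s*z)=p(z)$.
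\end{proof}

\begin{theorem}\label{model}
$\cM(\cN)$ has an interpretation of $\MBR$. The model $\cM(\cC)$ has an interpretation of $\MBR'$ that is definable without parameters.
\end{theorem}
\begin{proof}
For $\MBR'$, fix $\varepsilon$ and $q$. Apply Lemma~\ref{tree} with $Z=\cM_X$,
\[
A_s=\{0,\dots,h(\varepsilon,s,q_s)\},\qquad\Lambda_s(p)=q_s(\varepsilon_s(p)),
\]
as Lemma~\ref{bound} permits. The result solves \eqref{value}. As a functional of $\varepsilon,q,s$ it lies pointwise below an element of $\cM$, so it belongs to $\cM$. For $\cN=\cC$ the construction has no parameters, since $\MBR'$ is unique in $\cC$ by Lemma~\ref{grilliot}.

For $\MBR$, fix $\varepsilon$. Consider partial functions $V$ on pairs $(s,q)$ whose domain is closed under all the maps $(s,q)\mapsto(s*x,q_x)$, and which satisfy
\[
V(s,q)\leq h(\varepsilon,s,q),\qquad V(s,q)=q\big(\varepsilon_s(\lambda x.V(s*x,q_x))\big).
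\]
By Zorn's lemma there is a maximal such $V$. Suppose that $V(s,q)$ is undefined. The pairs $(s*t,q_t)$ are distinct for distinct $t$, because their first components are. Put $A_t=\{V(s*t,q_t)\}$ if this is defined, and $A_t=\{0,\dots,h(\varepsilon,s*t,q_t)\}$ otherwise. With $\Lambda_t(p)=q_t(\varepsilon_{s*t}(p))$, Lemma~\ref{tree} extends $V$ to all these pairs. This contradicts maximality, so $V$ is total.

Choose such a $V^\varepsilon$ for each $\varepsilon$. The functional $V^\varepsilon(s,q)$ is bounded by $h$, so it is in $\cM$. Then $\MBR_s(\varepsilon)(q)=\varepsilon_s(\lambda x.V^\varepsilon(s*x,q_x))$ satisfies the defining equation.
\end{proof}

\subsection{Three separations}

\begin{theorem}\label{sep1}
$\MBR\not\geq_T\IPS$ over $\PA+\DC$.
\end{theorem}
\begin{proof}
$\cM(\cC)$ satisfies $\PA+\DC+\MBR+\EX$, whereas $\IPS$ refutes $\EX$.
\end{proof}

\begin{theorem}\label{sep2}
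$\MBR'\not\geq_T\MBR$ over $\PA+\DC$.
\end{theorem}
\begin{proof}
Suppose that a term defines $\MBR$ for $X=\NN$ from $\MBR'$. By Theorem~\ref{model}, this instance of $\MBR$ then has an ordinal definable interpretation in $\cM(\cC)$.

For $r\in\{0,1\}^\NN$ let $r'$ be its tail. Define $q^r(\zero)=0$, and
\[
q^r(\alpha)=(r(k)+\alpha(k)+1)\bmod 2,\quad\text{where $k$ is least with }\alpha(k)\neq0.
\]
Then $q^r\in\cM(\cC)$ and $(q^r)_0=q^{r'}$. Put $\varepsilon_s(p)=(p(0)+1)*\zero$ and
\[
P_n(r)=q^r\big(\MBR_{[\zero](n)}(\varepsilon)(q^r)\big).
\]
The equation for $\MBR$ gives $P_n(r)=(r(0)+P_{n+1}(r'))\bmod2$. So $P_0\colon\{0,1\}^\NN\to\{0,1\}$ is ordinal definable, and changes its value whenever a single bit of $r$ is changed.

Our supposition is an arithmetical statement. It therefore remains true after adding a Cohen real $c$, and the extension also has such a function $P_0$. We apply Feferman's symmetry argument \cite{Feferman}. Some finite initial segment of $c$ forces that a given formula with ordinal parameters defines such a function, and decides its value at the generic real. Change one bit of $c$ beyond that segment. The resulting real is generic, extends the same condition and generates the same extension. So $P_0$ takes the same value on it as on $c$, a contradiction.
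\end{proof}

\begin{theorem}\label{sep3}
$\MBR\not\geq_T\BR$ over $\PA$, already for $\BR$ with $X=\NN$ and $R=\BB^\NN$.
\end{theorem}
\begin{proof}
Call a tree $\tau\subseteq\NN^*$ \emph{good} if there are a countable $\omega$-model $\cN$ of $\PA+\MBR'$ and $m\in\cN_{\NN^\NN\to\NN}$ such that, for every $a\in\cN_{\NN^\NN}$,
\begin{equation}\label{good}
\text{no $t\in\tau$ of length $m(a)$ has $t_i\leq a(i)$ for all $i<|t|$.}
\end{equation}
The set of good trees is analytic. It contains every well-founded tree. Indeed, by K\"onig's lemma each $a\in\NN^\NN$ then has a least $m(a)$ satisfying \eqref{good}. The function $m$ is continuous, so we can take for $\cN$ a countable elementary submodel of $\cC$ containing $m$. The set of well-founded trees is not analytic \cite[Theorem 27.1]{Kechris}. Hence some good tree $\tau$ has an infinite branch $g$.

Take $\cN$ and $m$ for this tree, and let $\cM=\cM(\cN)$. By Theorem~\ref{model}, $\cM$ is a model of $\PA+\MBR$. If $a\maj\alpha$, then $[\alpha](m(a))\notin\tau$ by \eqref{good}. So
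\[
\omega(\alpha)=\text{the least $n$ with }[\alpha](n)\notin\tau
\]
is defined on all of $\cM_{\NN^\NN}$ and is majorized by $m$. No initial segment of $g$ is terminal for $\omega$. The family $\phi_s(p)=\Psi(p(g(|s|)))$ is in $\cM$, because its values lie in $\BB^\NN$. If $\cM$ had an interpretation of $\BR$, then $v_n=\BR^\omega_{[g](n)}(\phi)(\zero)$ would satisfy $v_n=\Psi(v_{n+1})$ for all $n$. This contradicts Lemma~\ref{yablo}.
\end{proof}

Thus the reduction of Spector's recursion to modified bar recursion needs no extra axiom for result type $\NN$ (Lemma~\ref{typezero}), but does need one for higher result types. By Theorem~\ref{uniq} and Lemma~\ref{lower}, what it needs is precisely $\UNIQ_\NN$.

\section{Summary of Results}

We collect the results in one statement, illustrated in Figure~\ref{fig}. Inclusion of theories means inclusion of their theorems.

\begin{theorem}\label{main}
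Over $\HA$ we have
\[
\BR=_T\SBR=_T\EPQ=_T\EPS=_T\epq=_T\eps\qquad\text{and}\qquad\ips=_T\IPS=_T\mbr.
\]
Over a theory $\cS$, the remaining relations are as follows.
\begin{itemize}
\item[(a)] If $\HA\subseteq\cS\subseteq\PA$, then $\MBR'<_T\MBR<_T\IPS$ and $\BR<_T\IPS$, and $\BR$ is incomparable with both $\MBR'$ and $\MBR$.
\item[(b)] If $\HA+\BI\subseteq\cS\subseteq\PA+\DC$, then $\BR<_T\MBR'<_T\MBR<_T\IPS$.
\item[(c)] If $\HA+\neg\EX\subseteq\cS\subseteq\PA+\DC+\CONT$, then $\BR<_T\MBR'=_T\MBR=_T\IPS$.
\item[(d)] If $\HA\subseteq\cS\subseteq\PA+\DC+\CONT$, then the five implicit schemata with all discrete result types are $T$-equivalent, and strictly above $\BR$.
\end{itemize}
\end{theorem}
\begin{proof}
The equivalences are Corollaries~\ref{explicit} and \ref{implicit}. The other reductions follow from Proposition~\ref{known}, Theorem~\ref{MBR-BR} and Corollary~\ref{IPS-EPQ}. By Proposition~\ref{BO}, $\BR$ defines none of the implicit schemata. The other non-reductions follow from Theorems~\ref{sep1}, \ref{sep2} and \ref{sep3}.
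\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node (a1) at (0,2.7) {$\IPS$};
\node (a2) at (0.8,1.8) {$\MBR$};
\node (a3) at (0.8,0.9) {$\MBR'$};
\node (a4) at (-0.8,0.9) {$\BR$};
\draw[->] (a1)--(a2); \draw[->] (a2)--(a3); \draw[->] (a1)--(a4);
\node at (0,-0.8) {$\HA$};
\node (b1) at (3.6,2.7) {$\IPS$};
\node (b2) at (3.6,1.8) {$\MBR$};
\node (b3) at (3.6,0.9) {$\MBR'$};
\node (b4) at (3.6,0) {$\BR$};
\draw[->] (b1)--(b2); \draw[->] (b2)--(b3); \draw[->] (b3)--(b4);
\node at (3.6,-0.8) {$\HA+\BI$};
\node (c1) at (7.6,2.25) {$\IPS,\ \MBR,\ \MBR'$};
\node (c2) at (7.6,0.45) {$\BR$};
\draw[->] (c1)--(c2);
\node at (7.6,-0.8) {$\HA+\neg\EX$};
\end{tikzpicture}
\caption{The definability order over three theories. Each arrow points to a strictly weaker class.}
\label{fig}
\end{figure}

Part (d) is the two-class theorem of \cite{EO15} with both of its hypotheses removed. For result type $\NN$, part (c) replaces those hypotheses by $\neg\EX$, and Corollary~\ref{implicit}$(ii)$ shows that this is the weakest assumption possible. We have not examined whether Powell's equivalences for open recursion and the Berardi--Bezem--Coquand functional \cite{Powell} hold over $\HA$, nor whether $\IPS$ defines $\IPS_d$.

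\end{document}
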